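\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\WL}[1]{\mathsf{WL}^{#1}}
\newcommand{\LC}[2]{\mathsf{C}^{#1}_{#2}}

\title{A Short Proof that Logarithmic Weisfeiler-Leman\\ Identifies All Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weisfeiler-Leman (WL) algorithm compares graphs by repeatedly refining a colouring of their vertex tuples. Grohe and Kiefer (ICALP 2021) showed that, in some fixed dimension, it identifies every planar graph after logarithmically many iterations. Their proof combines Verbitsky's theorem on 3-connected planar graphs with a logically definable tree decomposition of logarithmic height.

We give a short, self-contained proof that needs neither ingredient. We address vertices by entries of the matrix $(I+L)^{-1}$, where $L$ is the Laplacian, and then run a single halving induction. The proof yields explicit bounds: dimension $14$ and $16\log_2 n+19$ iterations suffice for planar graphs of order $n$.
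\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler-Leman algorithm $\WL{k}$ colours the $k$-tuples of vertices of a graph and refines the colouring in a sequence of iterations. It \emph{identifies} a graph $G$ if the colours tell $G$ apart from every graph that is not isomorphic to it. By the work of Immerman and Lander \cite{IL} and of Cai, F\"urer, and Immerman \cite{CFI}, the algorithm has the same power as the counting logic $\LC{k+1}{}$ with $k+1$ variables, with one iteration corresponding to one level of quantifiers.

No fixed dimension identifies all graphs \cite{CFI}, but a fixed dimension suffices for the planar ones \cite{Gro98}. Kiefer, Ponomarenko, and Schweitzer \cite{KPS} lowered this dimension to $3$, and a recent preprint by Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela \cite{GMRV} lowers it to $2$.

These results concern the final colouring. For parallel computation, it also matters how soon the graph is identified, since logarithmically many iterations can be carried out in $\mathsf{TC}^1$ \cite{GV}. Logarithmic bounds were obtained by Grohe and Verbitsky \cite{GV} for graphs of bounded tree width, by Verbitsky \cite{Ver} for 3-connected planar graphs, and by Grohe and Kiefer \cite{GK} for all planar graphs.

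The only proof of the last result that we know of has two substantial parts. The first is Verbitsky's theorem, which rests on defining the embedding of a 3-connected planar graph through a long analysis of intersecting shortest paths. The second starts from Tutte's decomposition into 3-connected components, rebuilds it into a tree decomposition of logarithmic height, defines this decomposition in the logic, and assembles a formula along it.

\paragraph*{Our results}

We give a direct proof of the theorem of Grohe and Kiefer, in the following explicit form. All logarithms are binary.

\begin{theorem}\label{thm:main}
Every planar graph of order $n$ is identified by $\WL{14}$ in at most $16\log n+19$ iterations.
\end{theorem}

As in \cite{GK}, we work with the logical version of the statement.

\begin{theorem}\label{thm:logic}
Every planar graph of order $n$ is defined up to isomorphism, among all graphs, by a $\LC{15}{}$-sentence of quantifier depth at most $16\log n+19$.
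\end{theorem}

Let $L$ be the Laplacian of the graph and $\Gamma\coloneqq(I+L)^{-1}$. By repeated squaring, logarithmic quantifier depth suffices to determine the entries of $\Gamma$ (Section~\ref{sec:prelim}). If $T$ consists of three vertices on a face and $u$ cannot be cut off from $T$ by two vertices, then the three numbers $\Gamma(t,u)$ for $t\in T$ single out $u$ (Section~\ref{sec:cores}). This holds in every planar graph, so we never pass to a 3-connected component and never define an embedding in the logic. An extremal choice of $T$ makes these vertices $u$ a balanced separator (Section~\ref{sec:pieces}), and we recurse into the parts that remain (Section~\ref{sec:ident}).

Apart from the correspondence between the algorithm and the logic, we use only textbook facts: the Cayley--Hamilton theorem, the absence of $K_{3,3}$-minors in planar graphs, and the description of faces by their boundary walks.

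Several of the ideas have precedents. The closest is in \cite{KPS}, where Tutte's spring embedding theorem \cite{Tut} is used to show that three vertices on a face of a 3-connected planar graph let Colour Refinement separate all vertices. That argument passes to a limit and gives no logarithmic bound. Spring embeddings are also used in \cite{GMRV} and, through inverses of Laplacian-type matrices, in the dynamic isomorphism test of Datta et al.\ \cite{DKTVZ}. Our proof of Lemma~\ref{lem:address} adapts van der Holst's argument for bounding the Colin de Verdi\`ere number of planar graphs \cite{vdH}. Counting walks in logarithmically many iterations is a known technique (see \cite{LPS}), and so is halving both a subgraph and its boundary (see \cite[Section~4]{GK}). From \cite{GK} we also take the description of a 3-connected component by three of its vertices, the counting of isomorphic components through their vertices, and the observation that the logarithmic cost of auxiliary properties does not accumulate over the levels of the recursion.

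\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. For $C\subseteq V(G)$, we write $G[C]$ for the induced subgraph, $G\setminus C$ for $G[V(G)\setminus C]$, and $N(C)=N_G(C)$ for the set of vertices outside $C$ with a neighbour in $C$. The set $C$ is \emph{connected} if it is non-empty and $G[C]$ is connected. We regard components as vertex sets. For background on plane graphs, see \cite{Die}.

Let $M_G\coloneqq I+L$, where $L$ is the Laplacian of $G$. Thus, for $g\colon V(G)\to\mathbb R$,
\begin{equation}\label{eq:M}
(M_G\,g)(x)=g(x)+\sum_{y\in N(x)}\big(g(x)-g(y)\big).
\end{equation}
Since $L$ is positive semidefinite, $M_G$ is invertible, and we set $\Gamma_G\coloneqq M_G^{-1}$. (This is the matrix of the matrix-forest theorem \cite{CS}, which we shall not need.)

\subsection{Logic}

Counting logic is first-order logic on graphs with additional quantifiers $\exists^{\ge p}x$, read as ``there are at least $p$ vertices $x$''. Its formulas with at most $k$ variables form $\LC{k}{}$, and those among them of quantifier depth at most $r$ form $\LC{k}{r}$.

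Let $G,H$ be graphs, and let $\bar u\in V(G)^m$ and $\bar u'\in V(H)^m$, where $0\le m\le15$. We write $\bar u\equiv_r\bar u'$ if the two tuples satisfy the same $\LC{15}{r}$-formulas $\varphi(x_1,\dots,x_m)$ in their respective graphs. For $m=0$, we write $G\equiv_r H$. We need only three standard properties of this relation (cf.\ \cite{Hel}).
\begin{enumerate}[(E1)]
\item If $\bar u\equiv_r\bar u'$, then $u_i\mapsto u_i'$ is an isomorphism between the subgraphs induced by the two tuples.
\item The relation $\bar u\equiv_r\bar u'$ remains true if we decrease $r$, or if we permute or delete positions in the same way in both tuples.
\item If $\bar u\equiv_{r+1}\bar u'$ and $m<15$, then there is a bijection $f\colon V(G)\to V(H)$ such that $\bar uw\equiv_r\bar u'f(w)$ for all $w\in V(G)$.
\end{enumerate}
The first two are immediate. For (E3), note that $G$ and $H$ have finitely many $(m+1)$-tuples, so each $\equiv_r$-class of these is defined by a single $\LC{15}{r}$-formula $\varphi$. The formulas $\exists^{\ge p}x_{m+1}\,\varphi$ show that $\bar u$ and $\bar u'$ have equally many extensions in that class.

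\begin{lemma}\label{lem:powers}
Let $G,H$ be graphs of order $n$, and let $\ell\coloneqq\lceil\log n\rceil+2$. Suppose that $\bar suv\equiv_\ell\bar s'u'v'$, where $\bar s,\bar s'$ are possibly empty tuples of length at most $7$ with sets of entries $S,S'$. Then
\begin{enumerate}[(i)]
\item $\Gamma_G(u,v)=\Gamma_H(u',v')$, and
\item $u,v$ lie in a common component of $G\setminus S$ if and only if $u',v'$ lie in a common component of $H\setminus S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(A,A')$ of square matrices, indexed by $V(G)$ and $V(H)$, \emph{$r$-invariant} if $\bar sxy\equiv_r\bar s'x'y'$ always implies $A(x,y)=A'(x',y')$. If $(A,A')$ and $(B,B')$ are $r$-invariant, then $(AB,A'B')$ is $(r+1)$-invariant. Indeed, for $\bar sxy\equiv_{r+1}\bar s'x'y'$, the bijection $f$ from (E3) gives
\[
\sum_w A(x,w)\,B(w,y)=\sum_w A'\big(x',f(w)\big)\,B'\big(f(w),y'\big).
\]
Hence, if $(A,A')$ is $1$-invariant, then $(A^j,A'^j)$ is $(i+1)$-invariant for $0\le j\le2^i$. It follows that $(q(A),q(A'))$ is $\ell$-invariant for every polynomial $q$ of degree at most $2n$.

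For (i), the pair $(M_G,M_H)$ is $1$-invariant, because its entries depend only on equality, adjacency, and degrees. The Cayley--Hamilton theorem, applied to the invertible block-diagonal matrix $M_G\oplus M_H$, yields one polynomial $q$ of degree less than $2n$ with $q(M_G)=\Gamma_G$ and $q(M_H)=\Gamma_H$.

For (ii), let $A(x,y)\coloneqq1$ if $x,y\notin S$ are equal or adjacent, and $A(x,y)\coloneqq0$ otherwise. Define $A'$ likewise from $H$ and $S'$. This pair is $0$-invariant, and $A^n(u,v)>0$ holds precisely if $u,v$ lie in a common component of $G\setminus S$. The same applies to $A'$.
\end{proof}

\subsection{The WL Algorithm}

Initially, $\WL{k}$ colours each $\bar u\in V(G)^k$ by its \emph{atomic type}, the list of equalities and adjacencies among its entries. In each iteration, it appends to the colour of $\bar u$ a multiset with one element for every vertex $w$. This element records the atomic type of $\bar uw$ and, in order, the current colours of the $k$ tuples obtained by substituting $w$ for one entry of $\bar u$. The algorithm \emph{identifies $G$ in $r$ iterations} if every graph with the same multiset of colours as $G$ after $r$ iterations is isomorphic to $G$.

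\begin{theorem}[\cite{CFI,IL}]\label{thm:wl}
Let $G,H$ be graphs of the same order. Tuples $\bar u\in V(G)^k$ and $\bar u'\in V(H)^k$ have the same colour after $r$ iterations of $\WL{k}$ if and only if they satisfy the same $\LC{k+1}{r}$-formulas $\varphi(x_1,\dots,x_k)$.
\end{theorem}

\section{Cores of Planar Graphs}\label{sec:cores}

In this section and the next, $G$ is a planar graph with a fixed drawing in the plane. It need not be connected. A set $T\subseteq V(G)$ is \emph{facial} if $|T|\le3$ and $T$ is contained in the boundary of a face. A \emph{$T$-flap} is a connected set $D\subseteq V(G)\setminus T$ with $|N(D)|\le2$. The \emph{core} $X_T$ is the set of all vertices that lie in no $T$-flap.

For example, if $G$ is 3-connected and $|T|=3$, then $X_T=V(G)$. Together with Lemma~\ref{lem:powers}, the next lemma takes the place of Verbitsky's theorem.

\begin{lemma}\label{lem:address}
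Let $T$ be facial, $u\in X_T$, and $v\in V(G)$. If $\Gamma_G(t,u)=\Gamma_G(t,v)$ for all $t\in T$, then $u=v$.
\end{lemma}

\begin{proof}
Suppose that $u\ne v$, and let $g(x)\coloneqq\Gamma_G(x,u)-\Gamma_G(x,v)$. Then $g$ vanishes on $T$, and $M_G\,g$ is $1$ at $u$, $-1$ at $v$, and $0$ elsewhere. In particular, $g\neq0$. Summing \eqref{eq:M} over all $x$ gives $\sum_xg(x)=0$. So both of the sets
\[
P\coloneqq\{x\mid g(x)>0\}\qquad\text{and}\qquad Q\coloneqq\{x\mid g(x)<0\}
\]
are non-empty.

Take any component of $G[P]$ and a vertex $x$ that maximises $g$ on it. Then $g(x)\ge g(y)$ for all neighbours $y$ of $x$ in $G$. Thus \eqref{eq:M} is positive at $x$, which forces $x=u$. Hence $P$ is connected and contains $u$. Symmetrically, $Q$ is connected and contains $v$.

Let $B\coloneqq N(P\cup Q)$. For $x\in B$, we have $g(x)=0$ and $x\notin\{u,v\}$, so \eqref{eq:M} gives $\sum_{y\in N(x)}g(y)=0$. Since some summand is non-zero, $x$ has neighbours in both $P$ and $Q$.

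Add a new vertex $p$ with neighbourhood $T$. The resulting graph $G^+$ is planar, since $T$ is facial. Let $R$ be the component of $G^+\setminus B$ that contains $p$, and let $Z\coloneqq N_{G^+}(R)\subseteq B$. As $T$ is disjoint from $P\cup Q$, the set $B$ separates $p$ from $P\cup Q$, so $R$ is disjoint from $P\cup Q$ too. Every vertex of $Z$ now has a neighbour in each of the three disjoint connected sets $P,Q,R$. Since $G^+$ has no $K_{3,3}$-minor, $|Z|\le2$.

The component of $G\setminus Z$ that contains $u$ is disjoint from $R\cup Z$, and $T\subseteq R\cup Z$. This component is therefore a $T$-flap, which contradicts $u\in X_T$.
\end{proof}

\section{Decomposition into Pieces}\label{sec:pieces}

We next show that cores can serve as balanced separators. A core may be large, but each of the remaining components is attached to at most two of its vertices.

\begin{lemma}\label{lem:flaps}
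The components of $G\setminus X_T$ are the inclusion-maximal $T$-flaps.
\end{lemma}

\begin{proof}
The maximal $T$-flaps are connected, and their union is $V(G)\setminus X_T$. Suppose that two distinct ones, $D_1$ and $D_2$, intersect or are joined by an edge. Then $D_1\cup D_2$ is connected. As neither set contains the other, $N(D_1)$ meets $D_2$ and $N(D_2)$ meets $D_1$. Hence
\[
|N(D_1\cup D_2)|\le|N(D_1)\setminus D_2|+|N(D_2)\setminus D_1|\le1+1.
\]
So $D_1\cup D_2$ is a $T$-flap, contrary to maximality.
\end{proof}

\begin{lemma}\label{lem:balance}
For every $W\subseteq V(G)$, there is a facial set $T$ such that each component of $G\setminus X_T$ contains at most $|W|/2$ vertices of $W$.
\end{lemma}

\begin{proof}
Call a set \emph{heavy} if it contains more than $|W|/2$ vertices of $W$. Suppose that $G\setminus X_T$ has a heavy component $D$ for every facial set $T$, and choose $T$ and $D$ with $|D|$ minimum. It suffices to find a $z\in D$ such that $T'\coloneqq N(D)\cup\{z\}$ is facial. Indeed, the heavy component of $G\setminus X_{T'}$ then meets $D$ and avoids $T'$. It is therefore contained in $D\setminus\{z\}$, contrary to the choice of $D$.

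By Lemma~\ref{lem:flaps}, $D$ is a maximal $T$-flap. If $N(D)=\emptyset$, take any $z\in D$. If $N(D)=\{x\}$, take a neighbour $z\in D$ of $x$. It remains to consider $N(D)=\{x,y\}$ with $x\ne y$.

Since $T$ is facial and disjoint from $D$, it lies inside a single face $F$ of the plane graph $G[D]$. The component $U$ of $G\setminus D$ that contains $x$ meets $T$: we have $N(D\cup U)\subseteq N(D)$, so otherwise $D\cup U$ would be a larger $T$-flap. Hence $x$ lies in $F$, and so does $y$ by the same argument. Consequently, all edges leaving $D$ are drawn in $F$.

As $G[D]$ is connected, $F$ is bounded by a single closed walk. Follow this walk and list the edges leaving $D$ in the cyclic order in which they are passed. Each of them ends in $x$ or in $y$, and both cases occur. So some edge $zx$ is directly followed by an edge $z'y$. These two edges and the part of the walk between them lie on the boundary of one face of $G$. Thus $\{x,y,z\}$ is facial.
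\end{proof}

A \emph{piece} is a connected set $C\subseteq V(G)$ with $|N(C)|\le7$. Note that $C$ is a component of $G\setminus N(C)$. We split a piece with two cores, one to halve the piece and one to halve its neighbourhood.

\begin{lemma}\label{lem:split}
For every piece $C$, there are facial sets $T_1,T_2$ such that each component $D$ of $G[C\setminus(X_{T_1}\cup X_{T_2})]$ is a piece with $|D|\le|C|/2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:balance} to $W=C$ to obtain $T_1$, and to $W=N(C)$ to obtain $T_2$. Given $D$, let $D_i$ be the component of $G\setminus X_{T_i}$ that contains it. Then $|D|\le|D_1\cap C|\le|C|/2$. A vertex of $N(D)$ that lies in $X_{T_i}$ belongs to $N(D_i)$. A vertex of $N(D)$ that lies in neither core is outside $C$, and so it belongs to $N(C)\cap D_2$. By Lemma~\ref{lem:flaps} and the choice of $T_2$, we obtain $|N(D)|\le2+2+\lfloor7/2\rfloor=7$.
\end{proof}

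\section{Identification}\label{sec:ident}

We now prove Theorems~\ref{thm:main} and~\ref{thm:logic}. The following counting argument combines isomorphisms between components.

\begin{lemma}\label{lem:glue}
Let $G,H$ be graphs, $Y\subseteq V(G)$, and $f\colon V(G)\to V(H)$ a bijection such that $f|_Y$ is an isomorphism from $G[Y]$ to $H[f(Y)]$. Suppose that, for each $w\in V(G)\setminus Y$, the map $f|_Y$ extends to an isomorphism from $G[Y\cup D]$ to $H[f(Y)\cup D']$, where $D$ is the component of $w$ in $G\setminus Y$ and $D'$ is the component of $f(w)$ in $H\setminus f(Y)$. Then $f|_Y$ extends to an isomorphism from $G$ to $H$.
\end{lemma}

\begin{proof}
Identify $Y$ with $f(Y)$ via $f$. Say that two components of $G\setminus Y$ or $H\setminus Y$ have the same \emph{type} if the subgraphs they induce together with $Y$ are isomorphic by a map that fixes $Y$ pointwise. The bijection $f$ shows that the components of any given type cover equally many vertices in $G$ and in $H$. As these components all have the same size, there are equally many of them in $G$ and in $H$. Match them up for each type, and take the union of the corresponding isomorphisms.
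\end{proof}

\begin{lemma}\label{lem:induction}
Let $G$ be a planar graph and $H$ an arbitrary graph, both of order $n$. Let $\ell\coloneqq\lceil\log n\rceil+2$, and let $h\ge0$ be an integer. Let $C$ be a piece of $G$ with $|C|<2^h$, let $\bar s$ enumerate $S\coloneqq N(C)$, and let $v\in C$. Suppose that
\[
\bar sv\equiv_{\ell+15h}\bar s'v'.
\]
Then $\bar s\mapsto\bar s'$ extends to an isomorphism from $G[S\cup C]$ to $H[S'\cup C']$, where $S'$ is the set of entries of $\bar s'$ and $C'$ is the component of $v'$ in $H\setminus S'$.
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$, there is no such piece. Let $h\ge1$ and $r\coloneqq\ell+15(h-1)$, so that $r\ge\ell$ and $\bar sv\equiv_{r+15}\bar s'v'$. Take $T_1,T_2$ from Lemma~\ref{lem:split}, let $\bar t$ enumerate the at most six vertices of $T_1\cup T_2$, and set
\[
X\coloneqq X_{T_1}\cup X_{T_2},\qquad Y\coloneqq S\cup(X\cap C).
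\]
Apply (E3) once for each entry of $\bar t$ and then once more. This yields a tuple $\bar t'$ and a bijection $f\colon V(G)\to V(H)$ such that
\begin{equation}\label{eq:f}
\bar s\,v\,\bar t\,w\;\equiv_{r+8}\;\bar s'\,v'\,\bar t'\,f(w)\qquad\text{for all }w\in V(G).
\end{equation}
These tuples have length at most $7+1+6+1=15$. By (E1), we have $f(\bar s)=\bar s'$, and by Lemma~\ref{lem:powers}(ii), we have $f(C)=C'$. The point of adding $\bar t$ is that $f$ can be applied to several vertices of $Y$ at once.

\begin{claim}
For every tuple $\bar y$ of at most eight distinct vertices of $Y$ and every $w\in V(G)$, we have $\bar yw\equiv_rf(\bar y)f(w)$.
\end{claim}

\begin{proof}[Proof of the claim]
\renewcommand{\qedsymbol}{$\lrcorner$}
In \eqref{eq:f}, delete the positions of $v$ and of those entries of $\bar s$ that do not occur in $\bar y$. The entries of $\bar y$ outside $S$ lie in $X$. Append them one at a time, using (E3). The length of the tuples stays at most $6+1+8=15$, and the index of $\equiv$ stays at least $r$.

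Suppose that an appended vertex $x\in X$ is paired with the vertex $f(z)$ of $H$. Apply Lemma~\ref{lem:powers}(i), first to the new tuples and then to \eqref{eq:f} with $z$ in place of $w$. This gives
\[
\Gamma_G(t_i,x)=\Gamma_H\big(t_i',f(z)\big)=\Gamma_G(t_i,z)\qquad\text{for all }i.
\]
By Lemma~\ref{lem:address}, $z=x$. So every entry of $\bar y$ is paired with its image under $f$, and the claim follows from (E2).
\end{proof}

By the claim and (E1), $f|_Y$ is an isomorphism from $G[Y]$ to $H[f(Y)]$. We verify the remaining hypothesis of Lemma~\ref{lem:glue} for the graphs $G[S\cup C]$ and $H[S'\cup C']$.

Let $w\in C\setminus Y$, and let $D$ be its component in $G[C\setminus Y]$. By Lemma~\ref{lem:split}, $D$ is a piece with $|D|<2^{h-1}$. Let $\bar y$ enumerate $Z\coloneqq N_G(D)\subseteq Y$. By the claim, $\bar yw\equiv_rf(\bar y)f(w)$. By the induction hypothesis, $f|_Z$ therefore extends to an isomorphism
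\[
\pi\colon G[Z\cup D]\to H[f(Z)\cup D'],
\]
where $D'$ is the component of $f(w)$ in $H\setminus f(Z)$.

No vertex $x\in Y\setminus Z$ lies in $D$, which is the component of $w$ in $G\setminus Z$. So the claim for the tuple $\bar yx$ and Lemma~\ref{lem:powers}(ii) show that $f(x)\notin D'$. Thus $D'$ avoids $f(Y)$. In particular, it avoids $S'$, and since it contains $f(w)\in C'$, it lies within $C'$. Hence $D'$ is the component of $f(w)$ in $H[S'\cup C']\setminus f(Y)$. There are no edges between $D$ and $Y\setminus Z$, and none between $D'$ and $f(Y\setminus Z)$. So $\pi\cup f|_Y$ is an isomorphism from $G[Y\cup D]$ to $H[f(Y)\cup D']$.

Lemma~\ref{lem:glue} now extends $f|_Y$, and with it $\bar s\mapsto\bar s'$, to the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logic}]
Let $G$ be planar of order $n$. Set $\ell\coloneqq\lceil\log n\rceil+2$, $h\coloneqq\lfloor\log n\rfloor+1$, and $r\coloneqq\ell+15h+1\le16\log n+19$. Suppose that $H$ has order $n$ and $G\equiv_rH$. By (E3), there is a bijection $f\colon V(G)\to V(H)$ with $v\equiv_{\ell+15h}f(v)$ for all $v$. The component of $v$ in $G$ is a piece with empty neighbourhood and fewer than $2^h$ vertices. By Lemma~\ref{lem:induction}, it is isomorphic to the component of $f(v)$ in $H$. Lemma~\ref{lem:glue} with $Y=\emptyset$ gives $G\cong H$.

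Thus, for every graph $H\not\cong G$ of order $n$, some $\LC{15}{r}$-sentence holds in $G$ and fails in $H$. Up to isomorphism, there are finitely many such $H$. The conjunction of these sentences with $\exists^{\ge n}x\,(x=x)\wedge\neg\exists^{\ge n+1}x\,(x=x)$ defines $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ and $r$ be as above. Suppose that $G$ and $H$ have the same multiset of colours after $r$ iterations of $\WL{14}$. Then they have the same order, and some tuple of $G$ has the same colour as some tuple of $H$. By Theorem~\ref{thm:wl}, $G\equiv_rH$, and hence $G\cong H$.
\end{proof}

\section{Conclusion}

We have reproved, with explicit constants, that the WL algorithm of fixed dimension identifies all planar graphs in logarithmically many iterations. Planarity enters at two points: it excludes a $K_{3,3}$-minor in Lemma~\ref{lem:address}, and it supplies the next facial set in Lemma~\ref{lem:balance}.

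Our argument uses counting even for 3-connected graphs, so it does not recover Verbitsky's result \cite{Ver} that counting quantifiers are unnecessary in that special case. We have also made no attempt to optimise the constants. The question from \cite{GK} of the least dimension that permits a logarithmic number of iterations remains. In view of \cite{GMRV}, it is natural to ask whether dimension $2$ already does.

\end{document}
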